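\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{defn}[prop]{Definition}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\allowdisplaybreaks

\begin{document}

\begin{abstract}
We prove a sharp Minkowski inequality between the weighted mean curvature integral $\int VH$ and the least enclosing weighted area $\int V$ of a closed hypersurface, where $V$ is the static potential. It holds in every dimension, and nothing is assumed about the curvature or topology of the hypersurface. The ambient space is either an asymptotically flat static spacetime of positive mass obeying the strong energy condition, with no symmetry, or the anti-de Sitter--Schwarzschild manifold outside the Buchdahl sphere. Equality characterizes the slices of the model spaces. We also solve the weighted isoperimetric problem in the model spaces outside the Buchdahl sphere, which is the optimal range in the Schwarzschild manifold. For mean convex graphs, these results strengthen the inequalities obtained by Pan and Yang for static convex graphs close to a slice.
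\end{abstract}

\title[A weighted Minkowski inequality in static spaces]{The Minkowski inequality for the weighted area in static spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}\label{sec-intro}

Let $(\mathbf N^{n+1},g)$, $n\geq2$, be a Riemannian manifold with a smooth positive function $V$, called the potential. We study closed hypersurfaces $M$ by means of the weighted inverse mean curvature flow
\begin{equation}\label{flow}
\frac{\partial}{\partial t}X=\frac{\nu}{H+V_\nu/V}.
\end{equation}
Here $\nu$ is the outer unit normal, $H$ is the sum of the principal curvatures and $V_\nu=\langle\nabla V,\nu\rangle$. Our aim is to compare the weighted area and the weighted mean curvature integral,
\[
A_0(M)=\int_MV\,d\mu,\qquad A_1(M)=\int_MVH\,d\mu .
\]
The triple $(\mathbf N,g,V)$ is \emph{sub-static} if
\begin{equation}\label{substatic}
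V\Ric-\nabla^2V+(\Delta V)g\geq0,
\end{equation}
and \emph{static} if equality holds. The spacetime $-V^2d\tau^2+g$ obeys the strong energy condition exactly when \eqref{substatic} holds and $\Delta V\geq0$.

\begin{defn}\label{def-model}
Let $\kappa,m\geq0$, not both zero. The model space $\mathbf N_{\kappa,m}$ has metric and potential
\begin{equation}\label{model}
g=\frac{ds^2}{f(s)^2}+s^2\sigma,\qquad V=f(s)=\sqrt{1+\kappa s^2-2ms^{1-n}},
\end{equation}
where $\sigma$ is the round metric on $\mathbb S^n$. We identify it with the region $\{f(|y|)>0\}$ of $\mathbb R^{n+1}$, with $s=|y|$, and write $S(R)=\{s=R\}$ and $B(R)=\{y\in\mathbb R^{n+1}:|y|<R\}$. The Buchdahl radius $s_B$ and the photon radius $s_P\geq s_B$ are given by
\[
s_B^{n-1}=\frac{(n+1)^2}{2n}\,m,\qquad s_P^{n-1}=(n+1)m .
\]
\end{defn}

These static spaces are the Schwarzschild manifold ($\kappa=0$), the hyperbolic space ($m=0$) and the anti-de Sitter--Schwarzschild manifold. With $\omega_n=|\mathbb S^n|$, the slices satisfy
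\[
A_0(S(s))=\omega_nfs^n,\qquad A_1(S(s))=n\omega_nf^2s^{n-1}.
\]
Hence there is a strictly increasing function $\chi=\chi_{\kappa,m}:[0,\infty)\to[0,\infty)$ with
\begin{equation}\label{chi}
A_1(S(s))=\chi\big(A_0(S(s))\big).
\end{equation}

Following Brendle and Wang \cite{BW}, a hypersurface is called static convex if its principal curvatures are at least $V_\nu/V$. Hu and Li \cite{HL} bounded the weighted curvature integrals of such hypersurfaces in the hyperbolic space from below in terms of the weighted volume. Pan and Yang \cite{PY} extended the first two of these bounds to static warped products $dr^2+\phi^2\sigma$ with $\phi''>0$ and $0\leq(\phi')^2-\phi\phi''\leq1$. In $\mathbf N_{\kappa,m}$ this condition reads $s\geq s_P$.

\begin{thmA}[\cite{PY}]
Let $s_0\geq s_P$ and $\alpha\leq1$. Let $M\subset\{s\geq s_0\}$ be a static convex graph over $\mathbb S^n$ which is sufficiently $C^1$ close to a slice. Choose $R$ so that the regions between $S(s_0)$ and $M$ and between $S(s_0)$ and $S(R)$ have the same value of $\int V^\alpha dv$. Then $A_0(M)\geq A_0(S(R))$, and $A_1(M)\geq A_1(S(R))$ if $n\geq3$.
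\end{thmA}

Both inequalities compare a boundary integral with a volume. The true counterpart of the classical Minkowski inequality is the direct comparison $A_1\geq\chi(A_0)$. In the hyperbolic space, comparisons between weighted curvature integrals were recently studied by Xu \cite{Xu} and by Bi and Hu \cite{BH}. We prove the direct comparison in the presence of mass, without convexity or closeness to a slice. When $\kappa=0$ we also dispense with the symmetry of the ambient space.

\begin{defn}\label{def-ext}
An \emph{exterior region} is a complete, connected, noncompact triple $(\mathbf N,g,V)$ with nonempty smooth compact boundary $M$. The normal $\nu$ points into $\mathbf N$. We put
\[
A_0^*(M)=\inf_E\int_{\partial^*E}V\,d\mu,\qquad A_1^+(M)=\int_M\max\{VH,-V_\nu\}\,d\mu .
\]
The infimum runs over bounded sets $E\subset\mathbf N$ of finite perimeter which contain a neighborhood of $M$, and $\partial^*E$ is the reduced boundary in $\mathbf N\setminus M$.
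\end{defn}

If $H+V_\nu/V\geq0$, then $A_1^+=A_1$. If $M$ is outward minimizing for the weighted area, then $A_0^*=A_0$, and also $A_1^+=A_1$ by the first variation formula.

We call an exterior region \emph{asymptotically flat} if the complement of a compact set is diffeomorphic to the complement of a ball in $\mathbb R^{n+1}$, and in this chart
\[
|g-\delta|+|V-1|+|x|\big(|\partial g|+|\partial V|\big)\to0\qquad\text{as }|x|\to\infty .
\]
When $\Delta V\geq0$, its Komar mass $m$ is defined by the flux of $\nabla V$ at infinity:
\begin{equation}\label{komar}
(n-1)\omega_nm=\int_MV_\nu\,d\mu+\int_{\mathbf N}\Delta V\,dv .
\end{equation}

\begin{thm}\label{thm-AF}
Let $(\mathbf N^{n+1},g,V)$ be an asymptotically flat sub-static exterior region with $\Delta V\geq0$ and Komar mass $0<m<\infty$. Then
\begin{equation}\label{in-AF}
A_1^+(M)\geq\chi_{0,m}\big(A_0^*(M)\big).
\end{equation}
Equality holds if and only if $(\mathbf N,g,V)$ is the exterior of a slice in the Schwarzschild manifold of mass $m$.
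\end{thm}

\begin{thm}\label{thm-AdS}
Let $\kappa>0$ and $m\geq0$. Let $\Omega\subset\mathbb R^{n+1}$ be a nonempty bounded open set with smooth boundary $M$ and connected complement, and assume that $\Omega\supset B(s_B)$. Then, in $\mathbf N_{\kappa,m}$,
\begin{equation}\label{in-AdS}
A_1^+(M)\geq\chi_{\kappa,m}\big(A_0^*(M)\big).
\end{equation}
Equality holds if and only if $M$ is a slice.
\end{thm}

\begin{rem}
Put $a_0=A_0^*/\omega_n$ and $a_1=A_1^+/(n\omega_n)$. On a slice $a_0^2/a_1=s^{n+1}$, so both theorems take the explicit form
\[
a_1+2m\ \geq\ \Big(\frac{a_0^2}{a_1}\Big)^{\frac{n-1}{n+1}}+\kappa\,\frac{a_0^2}{a_1}.
\]
For $\kappa=m=0$ this expression is the classical Minkowski inequality.
\end{rem}

Theorem \ref{thm-AdS} depends on the following isoperimetric inequality. In the coordinates of Definition \ref{def-model}, the weighted volume element $V\,dv$ is the Lebesgue measure, which we denote by $|\cdot|$.

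\begin{thm}\label{thm-iso}
Let $E\subset\mathbb R^{n+1}$ be a bounded set of finite perimeter with $E\supset B(s_B)$ and $|E|=|B(R)|>0$. Then, in $\mathbf N_{\kappa,m}$,
\begin{equation}\label{in-iso}
A_0(\partial^*E)\geq A_0(S(R)),
\end{equation}
with equality only if $E=B(R)$ up to a null set. If $\kappa=0$, then $s_B$ cannot be replaced by a smaller radius.
\end{thm}

As an application, we obtain a stronger form of Theorem A in the spaces $\mathbf N_{\kappa,m}$.

\begin{cor}\label{cor-graph}
Let $M\subset\{s\geq s_P\}$ be a smooth graph over $\mathbb S^n$ in $\mathbf N_{\kappa,m}$ with $H+V_\nu/V\geq0$; for instance, let $M$ be mean convex. Then
\[
A_1(M)\geq\chi\big(A_0(M)\big).
\]
Moreover, both inequalities of Theorem A hold for $M$, for all $n\geq2$. In each of these inequalities, equality holds only for slices.
\end{cor}

Theorem \ref{thm-AF} also gives a Penrose type bound for photon spheres without symmetry. It is an analogue, for the weighted area, of the area bounds conjectured by Yang and L\"u \cite{YL}.

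\begin{cor}\label{cor-photon}
In the setting of Theorem \ref{thm-AF}, suppose that $-V_\nu\leq VH\leq nV_\nu$ on $M$. Then $A_0^*(M)$ is at most the weighted area of the photon sphere $S(s_P)\subset\mathbf N_{0,m}$. Equality holds only for the exterior of that sphere.
\end{cor}

The Minkowski inequalities known so far in static spaces with mass bound $A_1$ in terms of the unweighted area or of the weighted volume. For star-shaped mean convex hypersurfaces of the anti-de Sitter--Schwarzschild manifold, they are due to Brendle, Hung and Wang \cite{BHW} and to Scheuer and Xia \cite{SX}. For outward minimizing hypersurfaces, see Wei \cite{Wei} in the Schwarzschild manifold, McCormick \cite{McC} and Harvie and Wang \cite{HW1,HW2} in asymptotically flat static vacuum spaces, and Gao, Luo, Wei and Zhou \cite{GLWZ} in the hyperbolic space. The result closest to Theorem \ref{thm-AF} is that of Harvie \cite{Har}, who treats the unweighted area under the same energy condition. One special case of \eqref{in-AF} is within reach of these works. In vacuum, suppose that $M$ is outward minimizing for both $g$ and the dual static metric $V^{4/(n-1)}g$ used in \cite{HW1}. Then \eqref{in-AF} follows by applying McCormick's inequality to both metrics and using H\"older's inequality. This duality requires the vacuum equations with $\kappa=0$.

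Our proofs rest on one observation. Along \eqref{flow} the weighted area grows like $e^t$, and $A_1$ satisfies a differential inequality which involves only $A_1$ and the flux $F=\int V_\nu$:
\begin{equation}\label{ode}
\frac{d}{dt}A_1\leq\frac{\frac{n-1}{n}A_1^2+2A_1F}{A_1+F}.
\end{equation}
The right side increases with $F$. The flux is at most that of the model slice with the same weighted area, by the energy condition if $\kappa=0$ and by Theorem \ref{thm-iso} if $\kappa>0$. Since the flow need not stay smooth, we do not use \eqref{ode} itself. We prove its linearization along the model solution, directly for the elliptic regularization of Huisken and Ilmanen \cite{HI}. This is in the spirit of \cite{FS,Wei} and of the divergence inequalities in \cite{AFM}. We need neither the regularity of the level sets nor their convergence at infinity.

\begin{rem}
We do not treat $\kappa<0$ or the higher order curvature integrals of \cite{HL}. Nor do we decide whether $A_0^*$ can be replaced by $A_0$ for all mean convex hypersurfaces outside the photon sphere. In the Euclidean limit this is the Minkowski inequality for arbitrary mean convex hypersurfaces. It was proved very recently for $n=2$ \cite{LL,FM,LW} and, to our knowledge, is open for $n\geq3$.
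\end{rem}

The paper is organized as follows. In \S\ref{sec-pre} we describe the model solution and the weak flow. Theorem \ref{thm-iso} is proved in \S\ref{sec-iso}. In \S\ref{sec-mono} we derive the main estimate along the weak flow. The remaining results are proved in \S\ref{sec-ineq}.

\section{Preliminaries}\label{sec-pre}

\subsection{The geometry of the model spaces}
In $\mathbf N_{\kappa,m}$ we have $ff_s=\kappa s+(n-1)ms^{-n}>0$ and $\Delta V=(n+1)\kappa V$. For a hypersurface, let $d\mu_e$ be the Euclidean area element and $c$ the radial component of the Euclidean unit normal. It follows from \eqref{model} that
\begin{equation}\label{euclid}
V\,dv=dy,\qquad V\,d\mu=\sqrt{1-c^2+f^2c^2}\,d\mu_e,\qquad V_\nu\,d\mu=ff_s\,c\,d\mu_e .
\end{equation}
If a bounded smooth set $\Omega$ contains the complement of $\mathbf N_{\kappa,m}$ in its interior, the last formula gives
\begin{equation}\label{flux-model}
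\int_{\partial\Omega}V_\nu\,d\mu=(n+1)\kappa|\Omega|+(n-1)\omega_nm .
\end{equation}
The slice $S(s)$ has weighted mean curvature
\[
G=H+\frac{V_\nu}{V}=\frac{nf}{s}+f_s>0 .
\]
By the divergence theorem, every slice is therefore outward minimizing for the weighted area. In particular, slices give equality in \eqref{in-AF} and \eqref{in-AdS}.

Fix a constant $A_*>0$, and define $s=s(t)$ for $t\in\mathbb R$ by
\[
\omega_nfs^n=A(t):=A_*e^t .
\]
Then $ds/dt=f/G$, and $S(s(t))$ solves \eqref{flow}. From now on we also regard $f$ and $G$ as functions of $t$, and a prime denotes $d/dt$. Put
\begin{gather*}
\lambda=\frac{f_s}{G},\qquad p=\frac{n-1}{n}+\frac{n+1}{n}\lambda^2,\qquad b=\frac{n+1}{n}(1-\lambda)^2,\qquad w(t)=\exp\Big(-\int_0^tp\Big),\\
P=n\omega_nf^2s^{n-1},\qquad \Lambda=|B(s)|,\qquad \Phi=\omega_nff_ss^n=(n+1)\kappa\Lambda+(n-1)\omega_nm .
\end{gather*}
Thus $P$, $\Lambda$ and $\Phi$ are the weighted mean curvature integral, the weighted volume and the flux of the model solution. Note that $0<\lambda<1$.

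\begin{lem}\label{lem-model}
We have
\begin{equation}\label{model-ode}
f'=\lambda f,\qquad G\Lambda'=A,\qquad \Phi=\lambda GA,\qquad P=GA-\Phi,\qquad (wP)'=wb\,\Phi .
\end{equation}
As $t\to\infty$, the following hold.
\begin{itemize}
\item[(i)] If $\kappa>0$, then $G$ and $b$ have positive limits.
\item[(ii)] If $\kappa=0$, then $wGA$ and $wG^2\Lambda$ have positive limits.
\item[(iii)] In both cases $(\log(wG^2))'$ has a finite negative limit.
\end{itemize}
\end{lem}

\begin{proof}
The first four identities follow from the definitions. Since $s'/s=(1-\lambda)/n$,
\[
P'=\Big(2\lambda+\frac{n-1}{n}(1-\lambda)\Big)(1-\lambda)GA=\big(p(1-\lambda)+b\lambda\big)GA=pP+b\Phi ,
\]
which is the last one.

If $\kappa>0$, then $\lambda\to1/(n+1)$, $G\to(n+1)\sqrt\kappa$ and $G'\to0$. If $\kappa=0$, then $se^{-t/n}$ has a positive limit, $sG\to n$, $G'/G\to-1/n$ and $\lambda=O(s^{1-n})$. In that case $we^{(n-1)t/n}$ has a positive limit. Statements (i)--(iii) follow.
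\end{proof}

\subsection{The weak flow}\label{sub-weak}
Let $(\mathbf N,g,V)$ be as in Theorem \ref{thm-AF}, or let $\mathbf N=\mathbb R^{n+1}\setminus\Omega$ be as in Theorem \ref{thm-AdS}. In both cases \eqref{substatic} holds and $\Delta V\geq0$.

We use the following part of the existence theory of Huisken and Ilmanen, which is valid in all dimensions.

\begin{thm}[{\cite[Theorem 3.1 and its proof, Lemmas 3.4 and 3.5]{HI}}]\label{thm-HI}
Let $E_0$ be a smooth precompact open set in a complete connected manifold. Suppose that, outside a compact set, there is a smooth function $v$, tending to $+\infty$ at infinity, with $\nabla v\neq0$ and $\dv(\nabla v/|\nabla v|)\geq|\nabla v|$. Then there are $\varepsilon_j\to0$, $L_j\to\infty$ and smooth solutions of
\[
\dv\frac{\nabla u_j}{\sqrt{\varepsilon_j^2+|\nabla u_j|^2}}=\sqrt{\varepsilon_j^2+|\nabla u_j|^2}
\]
on the closed region between $\partial E_0$ and $\{v=L_j\}$, which vanish on $\partial E_0$ and are constant on $\{v=L_j\}$. Their gradients are locally uniformly bounded up to $\partial E_0$. They converge locally uniformly to a function $u\geq0$ which tends to $+\infty$ at infinity.
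\end{thm}

Since $M$ is cobordant to a sphere, we can attach a compact manifold to $\mathbf N$ along $M$. Extend $g$ and $V>0$ smoothly to the resulting manifold $\widetilde{\mathbf N}$. We apply Theorem \ref{thm-HI} in $\widetilde{\mathbf N}\times\mathbb S^1$ with the metric $g+V^2d\tau^2$. We take $v=\frac n2\log|x|$ in the asymptotically flat case and $v=\frac12\log(fs^n)$ when $\kappa>0$.

By uniqueness for the Dirichlet problem, $u_j$ does not depend on $\tau$. So on $\mathbf N$ it satisfies
\begin{equation}\label{reg}
\dv(Vz_j)=VW_j,\qquad W_j=\sqrt{\varepsilon_j^2+|\nabla u_j|^2},\qquad z_j=\frac{\nabla u_j}{W_j},\qquad u_j|_M=0 .
\end{equation}
The level sets of the limit $u$ form the weak solution of \eqref{flow}. For $t>0$ define
\begin{equation}\label{def-F}
F(t)=\int_MV_\nu\,d\mu+\int_{\{u<t\}}\Delta V\,dv,\qquad \mathcal V(t)=\mathcal V_0+\int_{\{u<t\}}V\,dv,
\end{equation}
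where $\mathcal V_0=0$ in Theorem \ref{thm-AF} and $\mathcal V_0=|\Omega|$ in Theorem \ref{thm-AdS}.

\begin{lem}\label{lem-weak}
Along a subsequence, $z_j\rightharpoonup z$ and $W_j\rightharpoonup|\nabla u|$ weakly-$*$ in $L^\infty_{\rm loc}$, where
\begin{equation}\label{limit}
|z|\leq1,\qquad\langle z,\nabla u\rangle=|\nabla u|,\qquad\dv(e^{-u}Vz)=0 .
\end{equation}
Moreover, the following hold.
\begin{itemize}
\item[(i)] If $q$ is locally Lipschitz on $\{u>0\}$ and $\langle z,\nabla q\rangle=0$ a.e., then $e^{-t}\int_{\{u=t\}}qV\,d\mu$ equals a constant for a.e.\ $t>0$.
\item[(ii)] There is $A_*>0$ with $A_*\geq A_0^*(M)$ such that $\int_{\{u=t\}}V\,d\mu=A_*e^t$ for a.e.\ $t>0$.
\item[(iii)] If $\zeta$ is continuous and vanishes for large $t$, then $\int_{\mathbf N}\zeta(u)\langle\nabla u,\nabla V\rangle\,dv=\int_0^\infty\zeta F\,dt$.
\end{itemize}
\end{lem}

\begin{proof}
Let $z$ and $W_\infty$ be weak-$*$ limits of $z_j$ and $W_j$. For a test function $\varphi$ supported in the interior, \eqref{reg} gives
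\[
\int\varphi V\langle z_j,\nabla(u_j-u)\rangle\,dv=-\int(u_j-u)V\big(\varphi W_j+\langle z_j,\nabla\varphi\rangle\big)dv\to0 .
\]
As $0\leq W_j-\langle z_j,\nabla u_j\rangle\leq\varepsilon_j$, we get $W_\infty=\langle z,\nabla u\rangle\leq|\nabla u|$. The reverse inequality holds by lower semicontinuity. Hence $\dv(Vz)=V|\nabla u|$, and \eqref{limit} follows.

For (i), test the last equation of \eqref{limit} with $\zeta(u)q$, where $\zeta\in C_c^\infty(0,\infty)$, and use the coarea formula.

The choice $q=1$ gives the formula in (ii), and $A_*>0$ because $u$ is not constant. For a.e.\ $t>0$, the set $\{u<t\}$ is a competitor in Definition \ref{def-ext} with weighted perimeter $A_*e^t$. Letting $t\to0$ gives $A_*\geq A_0^*(M)$.

For (iii), put $Z(t)=\int_t^\infty\zeta$ and integrate $-\langle\nabla Z(u),\nabla V\rangle$ by parts.
\end{proof}

From now on the model functions of Lemma \ref{lem-model} are taken with this value of $A_*$. In particular,
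\begin{equation}\label{P0}
P(0)=\chi(A_*)\geq\chi\big(A_0^*(M)\big).
\end{equation}

\section{The weighted isoperimetric inequality}\label{sec-iso}

For $\kappa=0$ we compare with the Euclidean space through a radial map, as Bray and Morgan \cite{BM} do for the unweighted area. The case $m=0$ of Theorem \ref{thm-iso} is known from the work of Li and Xu \cite{LX}.

\begin{proof}[Proof of Theorem \ref{thm-iso}]
\emph{Step 1: $\kappa=0$.} Write $f_0=\sqrt{1-2ms^{1-n}}$. The condition $s\geq s_B$ is equivalent to $f_0\geq\frac{n-1}{n+1}$. Let $\Theta$ be a radial diffeomorphism of $\mathbb R^{n+1}$ which maps $S(s)$ to $S(\varrho(s))$, where
\[
\varrho=sf_0^{1/n}\qquad\text{for }s\geq s_B .
\]
On $\{s\geq s_B\}$, the map $\Theta$ multiplies the area of the planes tangent to the slices by $(\varrho/s)^n=f_0$. Since $s\,(f_0)_s=(n-1)(1-f_0^2)/(2f_0)$, it multiplies the area of the hyperplanes containing the radial direction by
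\[
\ell=\Big(\frac\varrho s\Big)^{n-1}\varrho_s=\frac1{2n}\Big((n+1)f_0+\frac{n-1}{f_0}\Big).
\]
Its Jacobian is $J=f_0^{1/n}\ell$. We compute
\[
1-\ell=\frac{(1-f_0)\big((n+1)f_0-(n-1)\big)}{2nf_0},\qquad
\frac{dJ}{df_0}=\frac{(n+1)^2f_0^2-(n-1)^2}{2n^2f_0^{2-1/n}} .
\]
Hence, for $s\geq s_B$, we have $\ell\leq1$, and $J$ is strictly increasing in $s$.

By the first fact and \eqref{euclid}, the Euclidean perimeter of $\Theta(E)$ is
\[
\int_{\partial^*E}\sqrt{\ell^2(1-c^2)+f_0^2c^2}\,d\mu_e\leq A_0(\partial^*E).
\]
Both $E$ and $B(R)$ contain $B(s_B)$, so the second fact gives
\[
|\Theta(E)|-|\Theta(B(R))|=\int(\mathbf 1_E-\mathbf 1_{B(R)})\big(J-J(R)\big)\,dy\geq0,
\]
with equality only if $E=B(R)$ up to a null set. The Euclidean isoperimetric inequality now yields $A_0(\partial^*E)\geq\omega_n\varrho(R)^n=A_0(S(R))$, together with the equality case.

\emph{Step 2: $\kappa>0$.} We have $f^2=f_0^2+\kappa s^2$ and $\int_{\partial^*E}sc\,d\mu_e=(n+1)|E|=\omega_nR^{n+1}$. The triangle inequality for $\mathbb R^2$-valued integrals gives
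\begin{align*}
A_0(\partial^*E)^2&\geq\Big(\int_{\partial^*E}\sqrt{1-c^2+f_0^2c^2}\,d\mu_e\Big)^2+\kappa\Big(\int_{\partial^*E}sc\,d\mu_e\Big)^2\\
&\geq\omega_n^2R^{2n}\big(f_0(R)^2+\kappa R^2\big)=A_0(S(R))^2 .
\end{align*}
The second line uses Step 1 if $m>0$, and the Euclidean isoperimetric inequality if $m=0$. If $m>0$, the equality case follows from Step 1. If $m=0$, equality forces $E$ to be a Euclidean ball on whose boundary $sc$ is constant, so the ball is centered at the origin.

\emph{Step 3: optimality for $\kappa=0$.} Consider a variation of $S(s)$ with normal speed $\zeta$ which preserves the weighted volume. The linearization of $H+V_\nu/V$ is $-\Delta_{S(s)}\zeta+fG_s\zeta$. So the second variation of $A_0$ is $f\int(|\nabla\zeta|^2+fG_s\zeta^2)\,d\mu$. If $\zeta$ is a first spherical harmonic, this has the sign of
\[
\frac n{s^2}+fG_s=\frac{n(1-f^2)}{s^2}-f_s^2=\frac{(1-f^2)\big((n+1)^2f^2-(n-1)^2\big)}{4f^2s^2},
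\]
which is negative for $s<s_B$. Thus \eqref{in-iso} fails for some graphs arbitrarily close to any such slice.
\end{proof}

\section{Monotonicity along the weak flow}\label{sec-mono}

\subsection{A divergence inequality}
In this subsection we fix a solution of \eqref{reg} and omit the index $j$. Put
\[
\beta=\frac{\langle z,\nabla V\rangle}{V},\qquad\theta=\langle\nabla_zz,z\rangle,\qquad Y=V\big(Wz-\nabla_zz\big)-\nabla V .
\]
Then $\dv z=W-\beta$ and $1-|z|^2=\varepsilon^2/W^2$. The model functions $\lambda,p,b$ are evaluated at $u$.

\begin{lem}\label{lem-div}
We have
\begin{align}
\frac{\dv Y}{V}&\leq pW(W-\beta)+bW\beta-(\beta-\lambda W)^2+\frac{2(1-\lambda)}{n}W\theta+\varepsilon^2,\label{div-Y}\\
\frac{\langle Y,\nabla u\rangle}{V}&=W(W-\beta)-W\theta-\varepsilon^2,\label{Y-u}\\
W\theta&=-\big\langle z,\nabla(\varepsilon^2/W)\big\rangle.\label{theta}
\end{align}
On $M$ we have $\langle Y,\nu\rangle\leq\max\{VH,-V_\nu\}$.
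\end{lem}

\begin{proof}
Equations \eqref{Y-u} and \eqref{theta} follow from $\nabla u=Wz$ and $\theta=\frac12\langle z,\nabla|z|^2\rangle$.

By \eqref{reg} and the Ricci identity,
\begin{align*}
\dv(VWz)&=V\big(W^2+\langle z,\nabla W\rangle\big),\\
\dv(V\nabla_zz)&=V\big(\langle z,\nabla(W-\beta)\rangle+\tr(\nabla z\circ\nabla z)+\Ric(z,z)\big)+\langle\nabla_zz,\nabla V\rangle,\\
V\langle z,\nabla\beta\rangle&=\langle\nabla_zz,\nabla V\rangle+\nabla^2V(z,z)-V\beta^2 .
\end{align*}
Therefore
\begin{align}
\dv Y&=V\big(W^2-\beta^2-\tr(\nabla z\circ\nabla z)\big)-\big(V\Ric-\nabla^2V+(\Delta V)g\big)(z,z)-(1-|z|^2)\Delta V\notag\\
&\leq V\big(W^2-\beta^2-\tr(\nabla z\circ\nabla z)\big).\label{bochner}
\end{align}

Let $\Pi=\mathrm{Id}-z\otimes z$, which is positive definite. The endomorphism $\nabla z=W^{-1}\Pi\circ\nabla^2u$ is conjugate to the symmetric endomorphism $T=W^{-1}\Pi^{1/2}\circ\nabla^2u\circ\Pi^{1/2}$, and $\langle Tz,z\rangle=\theta$. Hence
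\[
\tr(\nabla z\circ\nabla z)=|T|^2,\qquad\langle T,\Pi\rangle=W-\beta-\theta,\qquad|\Pi|^2=n+\varepsilon^4/W^4 .
\]
Put $a=(1-\lambda)/n\in(0,1)$. Expanding $|T-aW\Pi|^2\geq0$ and using $W\geq\varepsilon$, we get
\[
|T|^2\geq2aW(W-\beta-\theta)-na^2W^2-\varepsilon^2 .
\]
Insert this into \eqref{bochner}. Since $p=1-2a+na^2+\lambda^2$ and $b=p+2a-2\lambda$, we have
\[
W^2-\beta^2-2aW(W-\beta)+na^2W^2=pW(W-\beta)+bW\beta-(\beta-\lambda W)^2,
\]
and \eqref{div-Y} follows.

On $M$ we have $z=\xi\nu$ with $|\xi|<1$, and $W=\xi H+\langle\nabla_\nu z,\nu\rangle+\xi V_\nu/V$. It follows that
\[
\langle Y,\nu\rangle=\xi^2\,VH+(1-\xi^2)(-V_\nu).\qedhere
\]
\end{proof}

\subsection{Passage to the limit}
We return to the notation of \S\ref{sub-weak}, and write $\beta=\langle z,\nabla V\rangle/V$ for the limit field $z$. Let
\[
D(t)=\Lambda(t)-\mathcal V(t).
\]

\begin{prop}\label{prop-main}
Let $\eta:\mathbb R\to[0,1]$ be smooth and nonincreasing, with $\eta=1$ near $(-\infty,0]$ and $\eta=0$ for large $t$. Then
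\begin{equation}\label{main}
A_1^+(M)-P(0)\geq\int_0^\infty(\eta b-\eta')\,w\,(\Phi-F)\,dt+\int_0^\infty(\eta'wG^2)'D\,dt+\mathcal R(\eta),
\end{equation}
where, with all functions of $t$ evaluated at $u$,
\[
\mathcal R(\eta)=\int_{\mathbf N}wV\Big[\eta\big(\beta-\lambda|\nabla u|\big)^2-\eta'\big(|\nabla u|-G\big)^2\Big]dv\geq0 .
\]
\end{prop}

\begin{proof}
Choose $t_1$ with $\eta=0$ on $[t_1,\infty)$, and let $K=\{u\leq t_1+1\}$. For large $j$, the function $\eta(u_j)$ vanishes near $\{u=t_1+1\}$. All volume integrals below are taken over the compact set $K$. We again omit the index $j$ until we pass to the limit.

If $\zeta$ is smooth and vanishes on $[t_1,\infty)$, then \eqref{theta} and \eqref{reg} give
\begin{equation}\label{error}
\int\zeta(u)VW\theta\,dv=\varepsilon^2\int V\big(\zeta+\zeta'|z|^2\big)dv+\zeta(0)\int_M\frac{\varepsilon^2}{W}V\langle z,\nu\rangle\,d\mu=O(\varepsilon).
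\end{equation}
Apply the divergence theorem to $(\eta w)(u)Y$. We have $(\eta w)(0)=1$ and $(\eta w)'+p\,\eta w=\eta'w$. So Lemma \ref{lem-div} and \eqref{error} yield
\[
A_1^+(M)\geq\int_M\langle Y,\nu\rangle\,d\mu\geq\int wV\Big[-\eta'W(W-\beta)-\eta bW\beta+\eta(\beta-\lambda W)^2\Big]dv-O(\varepsilon).
\]

Now substitute $W^2=(W-G)^2+2GW-G^2$ and $VW\beta=\langle\nabla u,\nabla V\rangle$, and let $j\to\infty$. The two square terms have nonnegative coefficients which converge uniformly, so their integrals are lower semicontinuous. The other terms are linear in $W_j$ and $\nabla u_j$, so they converge. By Lemma \ref{lem-weak} and the coarea formula,
\[
A_1^+(M)\geq\int_0^\infty\Big[-\eta'w(2GA-F)-\eta wbF-(\eta'wG^2)'\,\mathcal V\Big]dt+\mathcal R(\eta).
\]
On the other hand, \eqref{model-ode} gives $P=2GA-\Phi-G^2\Lambda'$, and therefore
\[
P(0)=-\int_0^\infty(\eta wP)'\,dt=\int_0^\infty\Big[-\eta'w(2GA-\Phi)-\eta wb\Phi-(\eta'wG^2)'\Lambda\Big]dt .
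\]
Subtracting gives \eqref{main}.
\end{proof}

\section{The weighted Minkowski inequalities}\label{sec-ineq}

Fix a smooth nonincreasing function $\eta_1$ which equals $1$ on $(-\infty,1]$, vanishes on $[2,\infty)$ and is convex where $\eta_1\leq\frac12$. We apply Proposition \ref{prop-main} with $\eta_L(t)=\eta_1(t/L)$. The derivatives of $\eta_L$ are supported in $[L,2L]$, and
\begin{equation}\label{cutoff}
|\eta_L''|\leq CL^{-2},\qquad\eta_L''\geq-CL^{-2}\eta_L .
\end{equation}

The following lemma completes the analysis of equality in both theorems.

\begin{lem}\label{lem-boundary}
Suppose that $A_*=A_0^*(M)$. Suppose also that there is an isometry from the region $\{s>s(0)\}$ of $\mathbf N_{\kappa,m}$ onto $U=\{u>0\}$ which preserves the potential and maps $S(s(t))$ to $\{u=t\}$. Then it extends to an isometry from $\{s\geq s(0)\}$ onto $\mathbf N$.
\end{lem}

\begin{proof}
Let $r$ be the distance from $S(s(0))$ in the model. By prolonging the radial geodesics, we extend the isometry to a smooth map $\iota:(-\delta,\infty)\times\mathbb S^n\to\widetilde{\mathbf N}$. It is a local diffeomorphism if $\delta$ is small, and $\partial U=\iota(\{0\}\times\mathbb S^n)$.

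Suppose that $\iota(0,\vartheta)\notin M$ for some $\vartheta$. The hypersurface $r=0$ has weighted area $A_*$ and positive weighted mean curvature. So there is a small function $\zeta\geq0$, supported near $\vartheta$, such that the graph $r=-\zeta$ has weighted area less than $A_*$ in the metric and potential pulled back by $\iota$. For small $\epsilon>0$, the set $O=\iota(\{r>\epsilon-\zeta\})$ is an open neighborhood of infinity in $\mathbf N$ whose closure misses $M$. Its boundary lies in the image of the graph $r=\epsilon-\zeta$. Thus $\mathbf N\setminus O$ is a competitor in Definition \ref{def-ext} with weighted perimeter less than $A_*$, a contradiction.

Hence $\iota(0,\cdot)$ is a local diffeomorphism into $M$. It follows that $\overline U$ is open and closed in $\mathbf N$, so $\overline U=\mathbf N$. Finally, $\iota(0,\cdot)$ is injective, because a geodesic which enters $\mathbf N$ orthogonally to $M$ is determined by its initial point.
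\end{proof}

\subsection{Proof of Theorem \ref{thm-AdS}}
For a.e.\ $t>0$, the set $E_t=\Omega\cup\{u<t\}$ has weighted perimeter $A(t)$ and Lebesgue measure $\mathcal V(t)$. It contains $B(s_B)$, so Theorem \ref{thm-iso} gives $D(t)\geq0$. By \eqref{flux-model} and \eqref{def-F},
\[
\Phi-F=(n+1)\kappa D\geq0 .
\]
For large $L$, Lemma \ref{lem-model}(i), (iii) and \eqref{cutoff} give
\[
(\eta_L'wG^2)'\geq\eta_L''wG^2\geq-\frac{(n+1)\kappa}{2}\,\eta_Lbw .
\]
Letting $L\to\infty$ in \eqref{main}, we obtain
\[
A_1^+(M)-P(0)\geq\frac{(n+1)\kappa}{2}\int_0^\infty bwD\,dt\geq0 .
\]
Together with \eqref{P0}, this proves \eqref{in-AdS}.

If equality holds, then $A_*=A_0^*(M)$ and $D=0$ a.e. By the equality case of Theorem \ref{thm-iso}, $E_t=B(s(t))$ up to a null set for a.e.\ $t>0$. As $u$ is continuous, $\{u=t\}=S(s(t))$ for every $t>0$. Lemma \ref{lem-boundary} shows that $M=S(s(0))$.\qed

\subsection{Proof of Theorem \ref{thm-AF}}
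\emph{Step 1: the inequality.} Here $\Phi=(n-1)\omega_nm$, so \eqref{komar} gives
\begin{equation}\label{flux-AF}
\Phi-F(t)=\int_{\{u\geq t\}}\Delta V\,dv\geq0 .
\end{equation}
The sets $\{u<t\}$ exhaust $\mathbf N$, and $g\to\delta$, $V\to1$ at infinity. Hence the Euclidean isoperimetric inequality gives $\mathcal V(t)\leq(1+o(1))\Lambda(t)$ as $t\to\infty$. That is,
\[
-o(1)\Lambda\leq D\leq\Lambda .
\]
For large $L$ we have $\eta_L'(wG^2)'\geq0$. By Lemma \ref{lem-model}(ii), (iii) and \eqref{cutoff},
\[
\int_0^\infty(\eta_L'wG^2)'D\,dt\geq-\frac CL-o(1)\int_L^{2L}|\eta_L'|\,dt ,
\]
and the right side tends to $0$ as $L\to\infty$. So \eqref{main} gives
\begin{equation}\label{final-AF}
A_1^+(M)-P(0)\geq\int_0^\infty bw(\Phi-F)\,dt+\limsup_{L\to\infty}\mathcal R(\eta_L)\geq0 .
\end{equation}
Together with \eqref{P0}, this proves \eqref{in-AF}.

Assume from now on that equality holds, and let $U=\{u>0\}$. Then $A_*=A_0^*(M)$. By \eqref{flux-AF} and \eqref{final-AF}, $V$ is harmonic on $U$, and
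\begin{equation}\label{equal}
\beta=\lambda|\nabla u|\quad\text{a.e.},\qquad\lim_{L\to\infty}\int_{\mathbf N}|\eta_L'|\,wV\big(|\nabla u|-G\big)^2dv=0 .
\end{equation}

\emph{Step 2: $V=f(u)$ on $U$.} Here $f$ is regarded as a function of $t$. Let $q=(V/f(u)-1)^2$. By \eqref{equal} and $f'=\lambda f$, we have $\langle z,\nabla q\rangle=0$. Since $q\to0$ at infinity, Lemma \ref{lem-weak}(i) and the coarea formula give $q|\nabla u|=0$ a.e.\ on $U$.

Let $O$ be a component of $U\cap\{q>0\}$. Then $u$ equals a constant $t>0$ on $O$. So $O$ is precompact in $U$, and $V=f(t)$ on $\partial O$. The maximum principle gives $V=f(t)$ on $O$, a contradiction. Hence $q=0$ on $U$.

Since $f'>0$, the function $u$ is smooth on $U$. The maximum principle also excludes bounded components of $U$. As $\mathbf N$ has one end, $U$ is connected.

\emph{Step 3: $|\nabla u|=G(u)$ on $U$.} Let $k=|\nabla u|/G(u)$. By Step 2, \eqref{limit} and \eqref{model-ode},
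\[
\nabla V=\lambda GVk\,z=\frac{\Phi}{A_*}\,k\,e^{-u}Vz .
\]
Both $\nabla V$ and $e^{-u}Vz$ are divergence free, so $\langle z,\nabla k\rangle=0$.

Apply Lemma \ref{lem-weak}(i) to $q=\min\{(k-1)^2/k,1\}$, and let $c_0\geq0$ be the resulting constant. Since $(|\nabla u|-G)^2\geq Gq|\nabla u|$, the integral in \eqref{equal} is at least
\[
c_0\int_L^{2L}|\eta_L'|\,wGe^t\,dt .
\]
By Lemma \ref{lem-model}(ii), this forces $c_0=0$. Thus the continuous function $k$ takes only the values $0$ and $1$. Since $U$ is connected and $u$ is not constant on it, $k\equiv1$.

\emph{Step 4: $U$ is Schwarzschild.} By Step 3, $U$ is diffeomorphic to $(0,\infty)\times\Sigma$ with $\Sigma$ closed and connected, and $g=dr^2+g_r$, where $dr=du/G(u)$. By Step 2 and \eqref{limit}, the potential $V$ and the mean curvature $H=(1-\lambda)G$ of the level sets are the same functions of $r$ as in the model.

Let $h$ be the second fundamental form of the level sets. The Riccati equation and \eqref{substatic} give
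\[
|h|^2=-\partial_rH-\Ric(\partial_r,\partial_r)\leq-\partial_rH-\frac{\partial_r^2V}{V}=\frac{H^2}{n},
\]
where the last equality is read off from the model. So the level sets are umbilic, and $g=dr^2+s^2\hat\sigma$ for a fixed metric $\hat\sigma$ on $\Sigma$.

Since the level sets have weighted area $A(t)$, the volume of $\hat\sigma$ is $\omega_n$. The tangential part of the tensor in \eqref{substatic} equals $V(\Ric_{\hat\sigma}-(n-1)\hat\sigma)$, so $\Ric_{\hat\sigma}\geq(n-1)\hat\sigma$. By the equality case of Bishop's theorem, $(\Sigma,\hat\sigma)$ is the unit sphere. Lemma \ref{lem-boundary} completes the proof.\qed

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{cor-graph}]
We first show that $A_0^*(M)=A_0(M)$. Let $d\gamma=ds/(sf)$, so that $g=s^2(d\gamma^2+\sigma)$. Denote quantities in the product metric $d\gamma^2+\sigma$ by a bar, and put $\psi=\log(fs^n)$. Then
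\[
V\,d\mu=e^\psi d\bar\mu,\qquad s\Big(H+\frac{V_\nu}{V}\Big)=\bar H+\psi_\gamma\,d\gamma(\bar\nu),\qquad\psi_\gamma=nf+sf_s .
\]
For $s\geq s_P$, a direct calculation gives
\[
\frac{d}{ds}\big(nf+sf_s\big)=\frac{(n+1)\kappa s}{f}+\frac{f_s}{f^2}\big(1-(n+1)ms^{1-n}\big)\geq0 .
\]
Translations in $\gamma$ preserve $\bar H$ and $d\gamma(\bar\nu)>0$. So the outward translates of $M$ foliate its exterior, and their unit normal field satisfies $\overline{\dv}(e^\psi\bar\nu)\geq0$. The divergence theorem gives $A_0^*(M)=A_0(M)$.

Since also $A_1^+(M)=A_1(M)$, Theorems \ref{thm-AF} and \ref{thm-AdS} give $A_1(M)\geq\chi(A_0(M))$, with equality only for slices.

Let $\Omega\subset\mathbb R^{n+1}$ be the domain bounded by $M$, and define $R_1$ by $|B(R_1)|=|\Omega|$. By Theorem \ref{thm-iso} and the inequality just proved,
\[
A_i(M)\geq A_i(S(R_1)),\qquad i=0,1,
\]
with equality only for slices. For $\alpha\leq1$, the measure $V^\alpha dv=f^{\alpha-1}dy$ has a nonincreasing radial density. So it gives $\Omega\setminus B(s_0)$ no more mass than $B(R_1)\setminus B(s_0)$. Thus the radius $R$ in Theorem A satisfies $R\leq R_1$, and both inequalities follow.
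\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-photon}]
By Theorem \ref{thm-AF} and \eqref{komar},
\[
\chi\big(A_0^*(M)\big)\leq\int_MVH\,d\mu\leq n\int_MV_\nu\,d\mu\leq n(n-1)\omega_nm=A_1(S(s_P)).
\]
The right side equals $\chi(A_0(S(s_P)))$, and $\chi$ is strictly increasing. The equality case follows from that of Theorem \ref{thm-AF}.
\end{proof}

\end{document}
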